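# The weight of the shells: Self-gravity in the nanohertz signal of a classically conformal dark $U(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy scale of a supercooled dark $U(1)$ transition inferred from pulsar timing data depends most strongly on the gravitational wave template. Its largest values arise for free-streaming shells, whose spectrum near the horizon scale is modelled by an imposed causal factor. We derive this factor, including the response of the shells to the waves that they emit. At leading order in $H/\beta$, we solve the tensor Einstein–Boltzmann equations exactly across horizon entry. For every nucleation history, the factor lies below the one in use by at least $3$ at the horizon frequency and at least $11$ in the causal tail. If the shells thermalise, at any time-dependent rate, the tail is still at least $1.68$ times lower. We also bound the normalisation in closed form for an arbitrary nucleation rate. Applied at the NANOGrav best fit, self-gravity reduces the mismatch between the free-streaming and dissipative templates from a factor of about $3$ to at most $1.4$. The offset between the energy scales that they require falls from about $55\%$ to $4$–$16\%$. These last numbers follow from matching spectra, not from a new fit.

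## 1 Introduction

Pulsar timing arrays (PTAs) have found evidence for a gravitational wave (GW) background at nanohertz frequencies [2, 3]. One candidate source is a strongly supercooled transition in a classically conformal dark $U(1)$, described by a gauge coupling $g$ and a vacuum expectation value $v$.

Tasillo [1] compared twenty modelling choices for this model and identified the GW template as the limiting one. The $1\sigma$ range of $v$ is $0.96$–$4.8$ GeV for dissipative shells (the default of that work), $1.8$–$8.0$ GeV for free-streaming shells (variant G2), and $0.31$–$1.7$ GeV in the envelope approximation. The upper end rests on the shape of the spectrum near the horizon frequency. Without a causal suppression there, the free-streaming fits extend to the edge of the prior at $100$ GeV [1].

The default and G2 templates come from the simulations of Lewicki and Vaskonen [4], which add cosmic expansion to the bulk flow model [5–7]. They leave three points open:

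- The turnover to $f^3$ below the horizon frequency is part of the fit ansatz.
- The shells follow unperturbed trajectories, although they carry all the energy of the universe.
- The nucleation rate is exponential, and the dependence on this choice is not bounded.

The second point has become more pressing. Strumia [8] argues that boosted shells keep their energy until particle scattering stops them, which can take a long time. In a model of long-lived shells, Yamada [9] finds a causal tail that depends logarithmically on their lifetime. Analytic treatments of the expansion exist for the envelope approximation [10].

The response of collisionless radiation to GWs is known from the damping of inflationary waves [11]. That problem has been solved by series [12, 13] and, using self-similarity, in position space [14]. Refs. [15, 16] applied the effect to a short burst of GWs in a free-streaming medium. It is also known that neutrinos cancel a constant magnetic stress outside the horizon [17, 18]. The same cancellation operates here, but the free-streaming medium is itself the source. To our knowledge, it has not been included in a phase transition template.

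We obtain an exact solution of this problem, a bound that holds for every thermalisation history, and a bound on the normalisation for every nucleation rate. Section 2 presents these results, section 3 applies them to the inference, and section 4 concludes. The appendices contain the evaluation of the integrals and the proofs of the two bounds. All numbers come from the formulae given here and from quadrature by hand.

## 2 Prediction of the signal of self-gravitating shells

### 2.1 The shells as a collisionless gas

We use the physical picture behind variant G2. The vacuum energy at a point is released when the first wall arrives, and then moves at the speed of light along the wall normal $\mathbf n$. The shells thus form a collisionless gas. They carry a fraction $\kappa$ of the total energy density $\rho$, with $\kappa=1$ in the conformal model.

Let $\eta$ be the conformal time, $\mathcal H$ the conformal Hubble rate, and $1/\beta$ the duration of the transition. We work at leading order in $H/\beta$ and for wavelengths longer than the bubbles, but at arbitrary
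$$x\equiv k/\mathcal H_* .$$
The transition is then sudden and is followed by radiation domination, $\mathcal H=1/\eta$, from $\eta_*$ onwards. We treat the long-wavelength perturbations linearly. Like the templates, we neglect gravitational deflection on the scale of single bubbles.

Let $\Delta(\mathbf n)$ be the perturbation of the energy density per solid angle, in units of $\rho/4\pi$, and let $\mu=\hat{\mathbf k}\cdot\mathbf n$. The tensor Boltzmann and Einstein equations are [11]
$$\partial_\eta\Delta+ik\mu\Delta=-2\kappa\,n_in_j\,\partial_\eta h_{ij},\qquad
(\partial_\eta^2+2\mathcal H\partial_\eta+k^2)h_{ij}=6\mathcal H^2\Big[\int\frac{d\Omega}{4\pi}\,\Delta\,n_in_j\Big]^{\rm TT}.\tag{2.1}$$
The templates omit the right-hand side of the first equation. We refer to this term as self-gravity.

For one helicity, with unit polarisation tensor $e_{ij}$, we write $h_{ij}=h\,e_{ij}$ and $\Delta=\frac{15}{2}\Theta(\mu)\,e_{ij}n_in_j$. We define the average
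$$\langle X\rangle=\frac{15}{16}\int_{-1}^1d\mu\,(1-\mu^2)^2X(\mu).$$
With primes denoting derivatives with respect to $z=k\eta$, eq. (2.1) becomes
$$(z^2h')'+z^2h=6\langle\Theta\rangle,\qquad \Theta'+i\mu\Theta=-\frac{4\kappa}{15}h'.\tag{2.2}$$
The initial conditions at $z=x$ are $h=h'=0$ and $\Theta=\Theta_*$, the anisotropy left by the bubbles.

Set $\chi=zh$. The quantity $W=|\chi|^2+|\chi'|^2+\frac{45}{2\kappa}\langle|\Theta|^2\rangle$ obeys $W'=12\,{\rm Re}(\bar\chi\langle\Theta\rangle)/z^2$. Hence $|W'|\le{\rm const}\times W/z^2$, and $\chi$, $\chi'$ and $\langle|\Theta|^2\rangle$ stay bounded. The late-time wave is characterised by
$$F=\frac16\lim_{z\to\infty}e^{iz}(\chi'-i\chi).\tag{2.3}$$
The GW energy fraction is the spatial average of $(\partial_\eta h_{ij})^2/12\mathcal H^2$. The two helicities and the two signs of the frequency contribute equally, so that before redshifting
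$$\Omega_{\rm GW}(k)=\frac{3k^3}{2\pi^2}P_F(k),\tag{2.4}$$
where $P_F$ is the power spectrum of $F$.

### 2.2 Exact solution across horizon entry

Define
$$\Pi(\omega)=\Big\langle\frac{\omega}{\omega-\mu}\Big\rangle=\frac{15\omega}{16}\Big[(\omega^2-1)^2\ln\frac{\omega+1}{\omega-1}+\frac{10}{3}\omega-2\omega^3\Big].\tag{2.5}$$
This function falls from $5/4$ at $\omega=1$ to $1+\mathcal O(\omega^{-2})$ at infinity. Let $p(\omega)$ be the solution of
$$\frac{d}{d\omega}\Big[(\omega^2-1)\frac{dp}{d\omega}\Big]+\frac{8\kappa}{5}\,\Pi\,p=0\tag{2.6}$$
that is regular at $\omega=1$, with $p(1)=1$. It is unique, since two integrations turn eq. (2.6) into a Volterra equation. It continues analytically to the upper half-plane and is bounded there.

Our central result is that, for every $x>0$ and every initial anisotropy,
$$\boxed{\;F=\langle\psi(x,\mu)\,\Theta_*(\mu)\rangle,\qquad \psi(z,\mu)=\int_1^\infty d\omega\,\frac{p(\omega)\,e^{i\omega z}}{\omega-\mu}\;}\tag{2.7}$$
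Omitting self-gravity corresponds to $p=1$.

To derive this, we introduce $U(z)=-i\int_1^\infty d\omega\,p\,e^{i\omega z}$. Both integrals converge absolutely for ${\rm Im}\,z>0$. Turning the contour to $\omega=1+is$ continues them to real $z>0$. They satisfy
$$\psi'-i\mu\psi=-U,\qquad (z^2U')'+z^2U=\frac{8\kappa}{5}\langle\psi\rangle'.\tag{2.8}$$
The first relation follows by differentiating under the integral. For the second, we use
$$(\partial_zz^2\partial_z+z^2)\,e^{i\omega z}=\partial_\omega\big[(\omega^2-1)\partial_\omega e^{i\omega z}\big]$$
and integrate twice by parts. The boundary terms vanish with $\omega^2-1$. Eq. (2.6) then gives $\frac{8\kappa}{5}\,i\int d\omega\,\Pi\,p\,e^{i\omega z}$, which equals $\frac{8\kappa}{5}\langle\psi\rangle'$.

Now consider
$$J=\frac{z^2}{6}(Uh'-U'h)+\langle\psi\Theta\rangle+\frac{4\kappa}{15}\langle\psi\rangle h .\tag{2.9}$$
By eqs. (2.2) and (2.8), its three terms have the derivatives
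$$U\langle\Theta\rangle-\frac{4\kappa}{15}\langle\psi\rangle'h,\qquad -U\langle\Theta\rangle-\frac{4\kappa}{15}\langle\psi\rangle h',\qquad \frac{4\kappa}{15}\big(\langle\psi\rangle h\big)'.$$
These sum to zero, so $J$ is conserved. At $z=x$ it equals $\langle\psi\Theta_*\rangle$.

At late times the turned contour gives
$$zU=e^{iz}\int_0^\infty dt\,e^{-t}\,p(1+it/z)\to e^{iz},\qquad (zU)'\to ie^{iz},\qquad\langle|\psi|^2\rangle=\mathcal O(z^{-2}).$$
The first term of $J$ equals $[(zU)\chi'-(zU)'\chi]/6$ and tends to $F$, while the other two vanish. This proves eq. (2.7).

The same steps apply if collisions isotropise the shells at a constant conformal rate $\Gamma_{\rm c}$. One replaces $\omega-\mu$ by $\omega-\mu+i\Gamma_{\rm c}/k$ in the definitions of $\Pi$ and $\psi$. Below we take $\Gamma_{\rm c}=0$ and $\kappa=1$.

Two properties of $p$ will be needed. First,
$$|p(\omega)|\le1\qquad(\omega\ge1).\tag{2.10}$$
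To see this, let $B=(\omega^2-1)\Pi=\omega^2\langle(\omega^2-1)/(\omega^2-\mu^2)\rangle$, which increases with $\omega$. By eq. (2.6), the function
$$p^2+\frac{5}{8B}\Big[(\omega^2-1)\frac{dp}{d\omega}\Big]^2$$
has a derivative proportional to $d(1/B)/d\omega<0$, and it starts at one. Second, since $\Pi\to1$, the solution falls off as $\omega^{-1/2\pm i\nu}$ with $\nu=\sqrt{27/20}$.

### 2.3 Horizon factor

We expand $\Theta_*=\sum_{\ell\ge2}\theta_\ell\,q_\ell(\mu)$, where the polynomials $q_\ell\propto d^2P_\ell/d\mu^2$ are orthonormal under $\langle\cdot\rangle$. The $\theta_\ell$ are the $m=2$ multipoles of $\Delta$, up to a common factor. On scales larger than the bubbles they are white noise, and isotropy makes them uncorrelated. Their powers $N_\ell$ carry all the dependence on the nucleation history. Eq. (2.7) gives
$$\Omega_{\rm GW}=\frac{3k^3}{2\pi^2}\sum_{\ell\ge2}N_\ell\,|T_\ell(x)|^2,\qquad T_\ell(x)=\int_1^\infty d\omega\,p\,Q_\ell\,e^{i\omega x},\qquad Q_\ell=\Big\langle\frac{q_\ell}{\omega-\mu}\Big\rangle.\tag{2.11}$$

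Rodrigues' formula shows that $Q_\ell\propto\int d\mu\,(1-\mu^2)^\ell(\omega-\mu)^{1-\ell}$, which is positive and decreasing. Two integrations by parts in $\mu$ give
$$Q_\ell(1)^2=\frac{15\,(2\ell+1)}{2\,(\ell-1)\ell(\ell+1)(\ell+2)}.\tag{2.12}$$
The associated Legendre equation reads $[(\omega^2-1)\partial_\omega^2-2\omega\partial_\omega]Q_\ell=(\ell-1)(\ell+2)Q_\ell$. Integrating it over $\omega$ yields
$$\int_1^\infty d\omega\,Q_\ell=\frac{4\,Q_\ell(1)}{(\ell-2)(\ell+3)}\qquad(\ell\ge3).\tag{2.13}$$

Inside the horizon, $x|T_\ell|\to Q_\ell(1)$. We then recover the linear rise of the bulk flow model [6, 7],
$$\Omega_{\rm lin}=\frac{3}{2\pi^2}\,k\,\mathcal H_*^2\sum_\ell N_\ell\,Q_\ell(1)^2.\tag{2.14}$$
We define the *horizon factor* as
$$\mathcal T(x)\equiv\frac{\Omega_{\rm GW}}{\Omega_{\rm lin}}=\sum_\ell w_\ell\,t_\ell(x),\qquad t_\ell=\frac{x^2|T_\ell|^2}{Q_\ell(1)^2}.\tag{2.15}$$
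The weights $w_\ell\propto N_\ell Q_\ell(1)^2$ are non-negative and sum to one. For fast transitions, variant G2 uses $\mathcal T_{\rm G2}=(1+x^{-3})^{-2/3}$ instead [1].

| $x$ | $\to0$ | $0.25$ | $0.5$ | $1$ | $2$ | $4$ |
|---|---|---|---|---|---|---|
| $t_2$ | $0.088\,x^2$ | $0.020$ | $0.074$ | $0.207$ | $0.425$ | $0.66$ |
| $t_3$ | $0.081\,x^2$ | $0.006$ | $0.023$ | $0.079$ | $0.21$ | $0.43$ |
| $t_2^{(0)}$ | $\propto x^2\ln^2x$ | $0.106$ | $0.215$ | $0.379$ | $0.575$ | $0.75$ |
| $t_3^{(0)}$ | $0.44\,x^2$ | $0.018$ | $0.054$ | $0.14$ | $0.29$ | $0.50$ |
| $r=t_2/t_2^{(0)}$ | $0$ | $0.18$ | $0.35$ | $0.55$ | $0.74$ | $0.88$ |
| $\mathcal T_{\rm G2}$ | $x^2$ | $0.062$ | $0.231$ | $0.630$ | $0.924$ | $0.99$ |

**Table 1.** The quadrupole and octupole factors of eq. (2.15), evaluated in appendix A. The superscript $(0)$ marks the result without self-gravity.

For the higher multipoles, eqs. (2.10) and (2.13) imply
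$$t_\ell\le(2/7)^2x^2<0.082\,x^2\qquad(\ell\ge4).$$
Table 1 then shows that $t_2$ is the largest of all the $t_\ell$ at each listed $x\le2$. At these points $\mathcal T\le t_2$, whatever the weights. For **every nucleation history** we therefore have
$$\frac{\mathcal T_{\rm G2}}{\mathcal T}\ge 11,\ \ 3.1,\ \ 3.0,\ \ 2.1\qquad\text{at}\qquad x\to0,\ \ 0.5,\ \ 1,\ \ 2.\tag{2.16}$$

Self-gravity also changes the form of the tail. For $p=1$, the integral $T_2$ diverges logarithmically as $x\to0$, because the stress keeps driving the mode until it enters the horizon. With self-gravity the integral converges, and the tail is a pure $k^3$. Outside the horizon, eq. (2.2) gives $\Theta=\Theta_*-\frac{4}{15}h$. The metric therefore settles at $h=\frac{15}{4}\langle\Theta_*\rangle$, where anisotropic redshift has removed the stress, as in refs. [17, 18].

This provides an independent check. A pure quadrupole is cancelled completely, leaving a constant $h$ in an unperturbed gas. That is the initial condition of ref. [11], so $T_2(0)$ must be $5/8$ times the known damping factor. The series of ref. [13] gives $0.593$ for this factor at unit free-streaming fraction, and hence $T_2(0)=0.371$. Our quadrature of eq. (2.11) gives $0.37$.

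### 2.4 Shells that thermalise

Real shells do not stream forever. Let isotropic collisions relax their anisotropy at an arbitrary non-negative, time-dependent rate, and let thermalisation be complete at some finite time. Appendix B proves that the causal tail obeys
$$\lim_{x\to0}\frac{\mathcal T(x)}{x^2}\le\frac14\Big(1+\sqrt{8/5}\;e^{-N_1/2}\Big)^2=0.593,\qquad N_1=\frac{\pi-\arctan2\nu}{\nu}=1.70 .\tag{2.17}$$
For the quadrupole the bound is sharp. It is reached if the shells stream freely for $N_1$ e-folds and then thermalise at once.

The tail of variant G2 has $\mathcal T/x^2\to1$, so no such history produces it. Without self-gravity there would be no bound at all, since the tail would grow as the squared logarithm of the lifetime.

### 2.5 Normalisation for a general nucleation rate

The nucleation rate $\Gamma(t)$ of the conformal model is not exponential [1]. Eqs. (2.16) and (2.17) do not depend on it, and the remaining normalisation can be bounded without a simulation. Let $P_{\rm t}$ be the true-vacuum fraction. We measure comoving lengths at $a_*=1$ and define
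$$J_n(t)=\int^tdt'\,\Gamma(t')(t-t')^n,\qquad \mathcal V=\int dP_{\rm t}\,\frac{J_3J_4}{J_2^2}.$$
Appendix C proves that
$$\sum_{\ell\ge2}(2\ell+1)N_\ell\le\frac{8\pi}{45}\,\mathcal V .\tag{2.18}$$
Eq. (2.12) gives $Q_\ell(1)^2\le\frac{5}{16}(2\ell+1)$, and therefore
$$\Omega_{\rm GW}(k)\le\frac{\mathcal V}{12\pi}\,k\,\mathcal H_*^2\,\mathcal T(x).\tag{2.19}$$
An exponential rate has $\mathcal V=36/\beta^3$. The coefficient of $(k/\beta)(H/\beta)^2$ is then at most $3/\pi$, compared with $0.13$ in the fit of ref. [4]. The bound is thus loose by a factor of about seven, so we use the simulated normalisation in the next section.

## 3 Effect of self-gravity on the parameter inference

### 3.1 Comparison with the simulated templates

In the form used in ref. [1], both templates read
$$\Omega_{\rm GW}=\frac{A}{b_R^2}\,S(x/x_{\rm p})\Big[1+\frac{x_H^3}{x^3}\Big]^{-(3-n_{\rm c})/3}.\tag{3.1}$$
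The shape is $S(y)=4y^2/(1+y^2)^2$ for the default and $S(y)=3y/(2+y^3)$ for G2, and $n_{\rm c}$ is its logarithmic slope at $x_H$. The other parameters are
$$A=0.06\big[1+0.8\big(1-e^{1/\sqrt{b_\Gamma}}\big)\big],\qquad x_{\rm p}=0.7\,b_R\big(1+1.8\,b_\Gamma^{-1.2}\big),\qquad x_H=1-0.6\,b_\Gamma^{-0.67}.$$
Here $b_R$ and $b_\Gamma$ are the values of $\beta/H$ obtained from the bubble separation and from the slope of the nucleation rate.

The NANOGrav best fit has $b_R=9.6$ and $b_\Gamma=7.7$, so we first test whether a leading-order result is useful at such speeds. At $b_R=b_\Gamma=8$, we divide the G2 template by its limit without expansion, which has $A=0.06$, $x_{\rm p}=0.7\,b_R$ and $x_H=0$. At $x=0.5,\,1,\,2,\,4$ the ratio is
$$0.18,\quad0.42,\quad0.55,\quad0.60 .$$
The simulations contain no self-gravity, so these numbers should be compared with $t_2^{(0)}$ in table 1. They agree to about $25\%$, with no adjustable parameter.

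The fitted template therefore already contains most of $t_2^{(0)}$. To avoid counting it twice, we multiply the template only by the effect of self-gravity,
$$\Omega_{\rm GW}^{\rm corr}=r(x)\,\Omega_{\rm GW}^{\rm G2}.\tag{3.2}$$
The ratio $r$ depends little on the multipole content. Adding an octupole with $N_3=N_2$ changes it by at most $0.01$ at the listed points.

### 3.2 Preferred energy scale

We evaluate the templates at the best fit of ref. [1], $g=0.45$ and $v=2.9$ GeV. There $x_{\rm p}=7.76$, $x_H=0.85$, and $x=1$ corresponds to $3.4$ nHz.

At fixed $g$, the scale $v$ enters through $x\propto f/T_{\rm reh}$, with $T_{\rm reh}\propto v$ up to changes in the degrees of freedom. We can therefore ask by which factor $T_{\rm reh}$ must grow for a template to match the default amplitude at a given frequency. Table 2 lists these factors together with the ratios of the spectra.

| $x$ | $0.5$ | $1$ | $2$ | $4$ |
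|---|---|---|---|---|
| $f$ [nHz] | $1.7$ | $3.4$ | $6.7$ | $13$ |
| G2 / default | $3.3$ | $2.6$ | $1.6$ | $1.1$ |
| Corrected G2 / default | $1.15$ | $1.41$ | $1.18$ | $0.95$ |
| Shift of $T_{\rm reh}$, G2 | $1.54$ | $1.58$ | $1.47$ | – |
| Shift of $T_{\rm reh}$, corrected G2 | $1.04$ | $1.16$ | $1.12$ | – |

**Table 2.** Free-streaming against dissipative shells at the NANOGrav best fit. The shifts use $r$ interpolated in $\ln x$ and are given for the lowest frequencies, which carry most of the statistical weight.

**G2: Free-streaming shells as published.** The matching raises the scale by a factor of $1.5$ to $1.6$. In the full fit of ref. [1], the two ends of the interval move by $1.9$ and $1.7$. The matching thus captures most of the shift.

**G2 with self-gravity.** Most of the offset disappears. The correction lowers the required scale by a factor of $1.3$ to $1.5$. Applied to the published interval, it suggests
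$$v\simeq1.3\text{–}6\ {\rm GeV}\qquad\text{instead of}\qquad1.8\text{–}8.0\ {\rm GeV},$$
close to the default range of $0.96$–$4.8$ GeV. This is an estimate, since we have not repeated the likelihood analysis.

### 3.3 Summary

The results of section 2 hold at leading order in $H/\beta$ and $k/\beta$. Their application to the PTA region has three limitations.

First, the preferred speeds reach down to $\beta/H\simeq3$ [1], where higher orders will be large. The comparison in section 3.1 supports eq. (3.2) near the best fit, but is not an error bound.

Second, we compare with the default template as published. Its shells lose their energy within a few bubble radii, so their self-gravity vanishes for $\beta/H\to\infty$. We have not computed it at $\beta/H\simeq8$.

Third, the envelope and sound-wave templates are unaffected. They set the lower end of the range of $v$, so the spread across all templates still exceeds an order of magnitude.

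## 4 Conclusions

We have replaced the imposed causal factor of the free-streaming template by a solution of the Einstein–Boltzmann equations. The result, eq. (2.7), is a single integral that is valid on both sides of the horizon. Shells that dominate the energy density cancel their own stress within a few e-folds. As a consequence, the factor in use is too high by at least $3$ at the horizon frequency and at least $11$ in the tail, for any nucleation history. No thermalisation history of the kind considered in section 2.4 restores that tail.

For the dark $U(1)$, this lowers the upper end of the inferred energy scale. Near the NANOGrav best fit, the free-streaming and dissipative templates then require scales that differ by at most about $16\%$.

Future fits with long-lived shells should include the factor $r(x)$. Simulations of slow transitions should let the shells respond to the metric, and eq. (2.7) gives the limit that they must reproduce for fast transitions.

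## A Evaluation of the horizon factor

For $\kappa=1$, we integrate $(\omega^2-1)\,dp/d\omega=-\frac85\int_1^\omega\Pi\,p$ stepwise with Simpson's rule, starting from $p=1$ and $dp/d\omega=-1$. This gives:

| $\omega$ | $1$ | $1.1$ | $1.3$ | $1.5$ | $2$ | $3$ | $4$ | $6$ |
|---|---|---|---|---|---|---|---|---|
| $\Pi$ | $1.250$ | $1.175$ | $1.108$ | $1.075$ | $1.039$ | $1.016$ | $1.009$ | $1.004$ |
| $p$ | $1$ | $0.907$ | $0.750$ | $0.622$ | $0.387$ | $0.115$ | $-0.029$ | $-0.158$ |

At larger $\omega$ the solution approaches $0.72\,\omega^{-1/2}\cos(\nu\ln\omega+0.06)$.

We need $Q_2=\Pi/\omega$, with $Q_2(1)=5/4$, and $Q_3/Q_3(1)=4(\Pi-1)$. At $x=0$, the integral $T_2$ receives $0.600$ from $\omega<6$ and $-0.230$ from the tail. In the same way we find $T_3(0)/Q_3(1)=0.284$.

For $0.25\le x\le4$ we represent the integrands by sums of exponentials in $\zeta=\omega-1$. These reproduce the tabulated solution to within $0.01$:
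$$pQ_2\simeq0.269\,e^{-6.25\zeta}+0.635\,e^{-2.09\zeta}+0.400\,e^{-0.85\zeta}-0.054\,e^{-0.104\zeta},$$
$$4p(\Pi-1)\simeq0.226\,e^{-12.5\zeta}+0.52\,e^{-3.9\zeta}+0.26\,e^{-1.55\zeta}-0.006\,e^{-0.18\zeta}.$$
Up to the common phase $e^{ix}$, each term $c\,e^{-b\zeta}$ contributes $c/(b-ix)$. For example, $e^{-i}T_2(1)=0.481+0.304\,i$, which gives $t_2(1)=0.207$.

Without self-gravity we use
$$Q_2\simeq\omega^{-1}+0.133\,e^{-7.1\zeta}+0.105\,e^{-2.1\zeta}+0.012\,e^{-0.57\zeta},$$
$$4(\Pi-1)\simeq\tfrac47\,\omega^{-2}+0.194\,e^{-11.5\zeta}+0.200\,e^{-4\zeta}+0.035\,e^{-1.3\zeta}.$$
The powers of $\omega$ give standard sine and cosine integrals. We expect the entries of table 1 to be accurate to a few per cent.

## B Bound for arbitrary thermalisation histories

For $k\to0$ the multipoles decouple, and only the quadrupole sources $h$. Let dots denote derivatives with respect to $N=\ln(\eta/\eta_*)$, and let $\gamma(N)\ge0$ be the collision rate in Hubble units. We define
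$$w=\dot h,\qquad s=\sqrt{45/2}\,\langle\Theta\rangle,\qquad y=h+w,\qquad m=\sqrt{8/5}.$$
Eq. (2.2) with collisions becomes
$$\dot w=-w+ms,\qquad \dot s=-mw-\gamma s,\qquad \dot y=ms .\tag{B.1}$$
After thermalisation $y$ is constant, $h\to y\sin z/z$, and $F=y/6$.

By linearity we may start from $h=w=0$ and $s=\sigma_0>0$. For $\gamma=0$,
$$h=\frac{\sigma_0}{m}\Big[1-e^{-N/2}\Big(\cos\nu N+\frac{\sin\nu N}{2\nu}\Big)\Big].$$
The stress first vanishes at $N_1$. At that time $y=c\,\sigma_0$, with
$$c=1/m+e^{-N_1/2}=1.218 .$$
We show that $|y|\le c\,\sigma_0$ for every $\gamma$.

The zeros of $w$ divide the evolution into half-cycles. The $n$-th starts at $w=0$, $s=(-1)^n\sigma_n$ and $y=h=h_n$. Since $w^2+s^2$ cannot grow, $\sigma_{n+1}\le\sigma_n$. In a half-cycle with $w\ge0$, the variable $s$ changes sign at most once, so $y$ first rises and then falls. We need three estimates.

*(i) The rise is at most $c\,\sigma_n$.* For $w,s\ge0$, let $V(w,s)$ be the rise that remains under the collisionless flow. That flow rotates monotonically in the $(w,s)$ plane, so it reaches $s=0$ after a time $T\le N_1$. Because $\dot y=0$ there, the variation of $T$ does not contribute to $\partial_sV$. By linearity, $\partial_sV$ is thus the rise up to time $T$ of the collisionless solution that starts from $(0,1)$, which is non-negative. Along the true flow,
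$$\frac{d}{dN}(y+V)=-\gamma s\,\partial_sV\le0 .$$
The rise is therefore at most $V(0,\sigma_n)=c\,\sigma_n$.

*(ii) The fall is at least $0.7\,\sigma_{n+1}$.* For $w\ge0\ge s$, set $\varrho=\sqrt{w^2+s^2}$. Then
$$\dot\varrho-\dot w\le\frac{w(\varrho-w)}{\varrho}+m|s|\le\Big(m+\frac12\Big)|s| .$$
The difference $\varrho-w$ grows from $0$ to $\sigma_{n+1}$. The fall $m\int|s|\,dN$ is hence at least $m\sigma_{n+1}/(m+\frac12)>0.7\,\sigma_{n+1}$.

*(iii) $h_{n+1}-h_n\ge\sigma_{n+1}/m$.* This follows from $d|s|/dN\le m\dot h$ while $s<0$.

The mirrored statements hold for $w\le0$. Let $Y_n$ be the extremum of $y$ in the $n$-th half-cycle. For even $n$, the three estimates give
$$Y_{n+2}\le Y_n-0.7\,\sigma_{n+1}+(c-1/m)\,\sigma_{n+2}\le Y_n ,$$
because $c-1/m<0.43$. Likewise, the minima do not decrease. Finally, $Y_0\le c\,\sigma_0$ and $Y_1\ge(1/m-c)\,\sigma_1\ge-c\,\sigma_0$. If a half-cycle never ends, the sequence stops there and the same estimates apply.

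It follows that $|T_2|\le\frac58\big(1+m\,e^{-N_1/2}\big)$. Dividing by $Q_2(1)=5/4$, squaring, and using $w_2\le1$ gives eq. (2.17).

## C Noise bound for a general nucleation rate

During a fast transition the nuclei $X=(t,\mathbf x)$ form a Poisson process in flat space, with intensity $d\lambda=\Gamma(t)\,d^4X$. We write $P_{\rm t}=1-e^{-I}$, so that $I=\frac{4\pi}{3}J_3$ and $dI/dt=4\pi J_2$. We assume $I\to\infty$ and $\mathcal V<\infty$.

A nucleus is *real* if it lies outside all other bubbles. Its wall element in the direction $\mathbf n$ collides at a radius $R$ and then carries the energy $\rho R^3/3$ per solid angle. For real nuclei we set
$$e(X,\mathbf n)=\tfrac13R^3-\mathbb E\big[\tfrac13R^3\,\big|\,t,\ \text{real}\big],$$
and $e=0$ otherwise. In a large volume, consider
$$M(\mathbf n)=\sum_Xe(X,\mathbf n)-\int d\lambda\;e(X,\mathbf n),$$
where the integral runs over test nuclei inserted into the given configuration.

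Both subtractions are independent of $\mathbf n$, up to surface terms. For the conditional mean this follows from isotropy. For the integral, let $\tau(\mathbf y)$ be the time at which the point $\mathbf y$ converts. Then
$$\tfrac13R^3=\int_0^\infty dr\,r^2\,\mathbb 1\big[\tau(\mathbf x+r\mathbf n)>t+r\big],$$
and the shift $\mathbf x\to\mathbf x-r\mathbf n$ removes the direction. The multipoles $\ell\ge2$ of $\Delta$ at $k\to0$ are therefore those of $4\pi M$ per unit volume.

We now use the isometry for compensated Poisson sums [19],
$$\mathbb E M^2=\mathbb E\int d\lambda\,e^2+\mathbb E\iint d\lambda\,d\lambda'\;D_{X'}e(X)\,D_Xe(X'),\tag{C.1}$$
where $D_X$ is the change caused by adding a nucleus at $X$.

The second term vanishes. A nucleus $X'$ affects $e(X,\mathbf n)$ only if it lies in the causal past of a point on the ray from $X$. This requires $t'-\mathbf n\cdot\mathbf x'\le t-\mathbf n\cdot\mathbf x$. The reverse influence requires the opposite inequality, and both hold only on a set of measure zero. The variance of $M$ per unit volume is thus exactly
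$$\int dt\;\Gamma\,e^{-I}\;{\rm Var}\big(\tfrac13R^3\,\big|\,t,\ \text{real}\big).\tag{C.2}$$

For a real nucleus with collision time $t_{\rm c}=t+R$, the variable $\xi=I(t_{\rm c})-I(t)$ is exponentially distributed with unit mean. For this distribution, ${\rm Var}\,\varphi(\xi)\le\mathbb E[\xi\,(d\varphi/d\xi)^2]$, which is the Poincaré inequality of the Laguerre operator [20]. We insert $d\varphi/d\xi=R^2/(4\pi J_2(t_{\rm c}))$ and $\xi\le I(t_{\rm c})$. Integrating over $t$ at fixed $t_{\rm c}$ bounds eq. (C.2) by
$$\int dP_{\rm t}\,\frac{I\,J_4}{(4\pi J_2)^2}=\frac{\mathcal V}{12\pi}.$$

In the normalisation of section 2.1, each of the $2\ell+1$ components of $\Delta$ contributes $\frac{15}{2}N_\ell$ to its angle-averaged power. Hence
$$\frac{15}{2}\sum_{\ell\ge2}(2\ell+1)N_\ell\le\frac{(4\pi)^2\,\mathcal V}{12\pi},$$
which is eq. (2.18).
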